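# A short proof of Söderberg's theorem on $h$-vectors of level modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Söderberg described the $h$-vectors of level modules, up to a rational multiple, by $3\times3$ determinantal inequalities. He assumed that the Betti diagram is a non-negative combination of pure diagrams, an assumption later removed by the theorem of Eisenbud and Schreyer. We give a direct, elementary proof of the unconditional result over any field. The kernels of a band matrix acting on a level module form a module over a polynomial ring with one variable fewer. Söderberg's inequalities are the simplest growth bound for that module.

## 1. Introduction

Let $k$ be a field. A finitely generated graded Cohen–Macaulay module $M$ of codimension $p$ over a standard graded polynomial ring is *level* if $\operatorname{Tor}_0(M,k)$ and $\operatorname{Tor}_p(M,k)$ are each concentrated in one degree. Its $h$-vector is the Hilbert series of an artinian reduction. Its resolution and Betti diagram are *pure* if every $\operatorname{Tor}_i(M,k)$ is concentrated in one degree.

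Fix $p\ge2$. Put $r_d=\binom{d+p-1}{p-1}$ for $d\ge0$ and $r_d=0$ for $d<0$.

**Theorem.** *Let $h(t)=\sum h_dt^d\in\mathbb Q[t]$ have degree $c\ge 0$. The following are equivalent.*

**(a)** *A positive rational multiple of $h$ is the $h$-vector of a level module of codimension $p$ generated in degree $0$.*

**(b)** *The same holds with a module whose Betti diagram is a non-negative linear combination of pure diagrams.*

**(c)** *For every integer $i$,*
$$
\Delta_i:=\begin{vmatrix}h_{i-1}&h_i&h_{i+1}\\ r_{i-1}&r_i&r_{i+1}\\ r_{c-i+1}&r_{c-i}&r_{c-i-1}\end{vmatrix}\ \ge\ 0 .
$$

The hypothesis $p\ge2$ is implicit in [S1], and it is necessary. For $p=1$ a level $h$-vector has all its coefficients equal, yet $2+t+2t^2$ satisfies (c).

### Previous proofs

The equivalence (b)⇔(c) is the main theorem of Söderberg [S1, Theorem 4.7]. His proof uses:

- the Macaulay–Hulett theorem on lexicographic submodules [H];
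- the theorem that Betti diagrams arise from lexicographic ones by consecutive cancellations [P];
- Boij's existence theorem for compressed level modules [Bo];
- an induction on pure diagrams, using operators from [BS].

Söderberg knew (a)⇒(c) for $p=2$ [S2] and left it open in general. He suggested that it might be easier to prove than the Boij–Söderberg conjecture.

Eisenbud and Schreyer then proved that conjecture [ES, Theorems 0.1 and 0.2], which gives (a)⇒(b). They use the facets of the Boij–Söderberg fan, supernatural vector bundles, and a positivity theorem for a pairing of resolutions with cohomology tables. See [F] for a survey and [EE] for a treatment by derived categories. The only earlier proof of (a)⇒(c) for general $p$ that I know combines this theory with [S1].

### What is new

The statement is known, and the proof is new. We prove (a)⇒(c)⇒(b); the implication (b)⇒(a) is trivial. None of the results listed above is used.

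- **(a)⇒(c)** follows by applying one lemma on a band matrix twice: first to $M$, and then to an explicit module $K$ in $p-1$ variables. No resolutions, lexicographic submodules or sheaves occur. This confirms Söderberg's suggestion.
- **(c)⇒(b)** needs the extremely compressed modules. We construct them from a matrix that is visibly block diagonal with generic blocks.

Beyond linear algebra, we use only artinian reduction and the computation of $\operatorname{Tor}$ by the Koszul complex. Sections 2–5 contain the whole proof. Section 6 deduces the multiplicity bounds in codimension three, including [S1, Theorem 7.7].

### Borrowed ideas

The decomposition into extremely compressed $h$-vectors is Söderberg's. Building compressed modules from general dual forms goes back to [I] and [Bo]. The inequality $D_d\ge0$ below appears in [S1, Proposition 3.4] and [BSm, Theorem 2.1]. The map $h\mapsto D$ is the effect on $h$-vectors of the numerical operator $\phi_0$ of [BS].

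The description of the minors of the band matrix is classical (see [BV]), and Lemma 2(ii) is a form of the Dedekind–Mertens lemma. The elements $y_j$ of Section 4 are essentially those that Birch and Merriman attach to a binary form (see [W]). They express the multiplication map $\mathbb P^1\times\mathbb P^{p-2}\to\mathbb P^{p-1}$ of binary forms, and maps of this kind are central in [ES].

### Reduction to the artinian case

Betti numbers and $h$-vectors are unchanged by extending the field, factoring out a regular sequence of linear forms, or adjoining variables. So it suffices to treat modules of finite length over
$$R=k[x_0,\dots,x_{p-1}],\qquad \dim R_d=r_d .$$
Such a module $M$ has $h_d=\dim M_d$. If it is generated in degree $0$ and has top degree $c$, it is level exactly when it has no socle in degrees below $c$. The socle is the set of elements killed by all the variables.

## 2. The inequalities say that a sequence increases

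For $b\ge0$ let $s_b=r_b-r_{b-1}=\binom{b+p-2}{p-2}>0$. We have
$$
b\,r_b=(b+p-1)\,r_{b-1},\qquad (b+1)\,s_{b+1}=(b+p-1)\,s_b. \tag{1}
$$
Define
$$
D_d=(d+p)h_d-(d+1)h_{d+1}\quad(d\in\mathbb Z),\qquad q_d=\frac{D_d}{s_{c-d}}\quad(-1\le d\le c).
$$
Since $h_{-1}=0$, we have $q_{-1}=0$. As a linear form in $(h_d,h_{d+1})$,
$$
q_d\ \text{ takes the value } 0 \text{ at }(r_d,r_{d+1})\ \text{ and the value } c+p \text{ at }(r_{c-d},r_{c-d-1}). \tag{2}
$$
The first claim is (1). For the second, put $b=c-d$ and add $0=br_b-(b+p-1)r_{b-1}$ to $(d+p)r_b-(d+1)r_{b-1}$. The result is $(c+p)s_b$.

**Lemma 1.** *Condition* (c) *holds if and only if $0\le q_0\le q_1\le\dots\le q_c$.*

*Proof.* If $i<0$, two rows of $\Delta_i$ are multiples of $(0,0,1)$. If $i>c$, two rows are multiples of $(1,0,0)$. In both cases $\Delta_i=0$.

Let $0\le i\le c$, and regard $\Delta_i$ and $q_i-q_{i-1}$ as linear forms in three unknowns $h_{i-1},h_i,h_{i+1}$. Their coefficients of $h_{i+1}$ are
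$$r_{i-1}r_{c-i}-r_ir_{c-i+1}<0\qquad\text{and}\qquad-(i+1)/s_{c-i}<0.$$
In particular, the last two rows of $\Delta_i$ are independent. By (2), both forms vanish on these rows. Hence they are positive multiples of each other. ∎

## 3. A band matrix

Let $P=k[x_0,\dots,x_{n-1}]$ with $n\ge1$. For $d\ge0$ consider the $(d+1)\times(d+n)$ matrix
$$
T_d=\begin{pmatrix}x_0&x_1&\cdots&x_{n-1}&&\\ &\ddots&\ddots&&\ddots&\\ &&x_0&x_1&\cdots&x_{n-1}\end{pmatrix}.
$$
Rows and columns are numbered from $0$. The $(i,j)$ entry is $x_{j-i}$, read as $0$ when the index is out of range.

**Lemma 2.** *Let $N$ be a graded $P$-module.*

**(i)** *If $N$ is generated in degree $0$, then $T_d:(N_d)^{d+n}\to(N_{d+1})^{d+1}$ is surjective.*

**(ii)** *If $N$ has no socle in degrees below $c$, then the transpose $T_d^{\top}:(N_{c-d-1})^{d+1}\to(N_{c-d})^{d+n}$ is injective.*

*Proof.* We first show that the maximal minors of $T_d$ span $P_{d+1}$. Give the monomial $x_{a_0}\cdots x_{a_d}$, where $a_0\le\dots\le a_d$, the weight $\sum a_i^2$. It is the diagonal term of the minor on the columns $j_i=a_i+i$. The $j_i$ increase strictly, so the rearrangement inequality gives
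$$\sum_i(j_{\pi(i)}-i)^2>\sum_i(j_i-i)^2$$
for every permutation $\pi\neq\mathrm{id}$. Thus all other nonzero terms of this minor have larger weight. By descending induction on weight, every monomial lies in the span of the minors.

By Cramer's rule, each $\mu\in P_{d+1}$ therefore admits a matrix $U$ with entries in $P_d$ such that $T_dU=\mu I$.

(i) The target is spanned by the vectors $\mu v=T_d(Uv)$ with $\mu\in P_{d+1}$ and $v\in(N_0)^{d+1}$.

(ii) If $T_d^\top v=0$, then $\mu v=U^\top T_d^\top v=0$ for all $\mu\in P_{d+1}$. By hypothesis, a nonzero element of degree $c-d-1$ stays nonzero under $d+1$ successive multiplications by suitable variables. So $v=0$. ∎

## 4. Proof of (a)⇒(c)

Let $M$ be an artinian level $R$-module generated in degree $0$. After scaling $h$, we may assume $h_d=\dim M_d$. For $d\ge0$ put
$$
K_d=\ker\bigl(T_d:(M_d)^{d+p}\to(M_{d+1})^{d+1}\bigr).
$$
By Lemma 2(i), $\dim K_d=D_d$.

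**Lemma 3.** *The space $K=\bigoplus_{d\ge0}K_d$ is a graded module over a polynomial ring in $p-1$ variables, with no socle in degrees below $c$.*

*Proof.* Let $\theta$ be a new variable of degree $0$, and set
$$\ell=x_0+x_1\theta+\dots+x_{p-1}\theta^{p-1},\qquad A=R[\theta]/(\ell).$$
Let $W^{(d)}\subseteq A$ be the $R$-submodule generated by $1,\theta,\dots,\theta^{d+p-1}$. The relations among these generators are the multiples of $\ell$ of $\theta$-degree at most $d+p-1$. As $R$ is a domain, these are the $R$-linear combinations of $\ell,\theta\ell,\dots,\theta^d\ell$, whose coefficient vectors are the rows of $T_d$. Listing the values of a map on the generators therefore identifies
$$
K_d=\{R\text{-linear maps }\varphi:W^{(d)}\to M\text{ homogeneous of degree }d\}.
$$

*The module structure.* Consider the elements of degree $1$
$$y_j=x_j+x_{j+1}\theta+\dots+x_{p-1}\theta^{p-1-j}\in A\qquad(1\le j\le p-1),$$
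and put $y_0=y_p=0$. Since $\ell=0$ in $A$,
$$
x_j=y_j-\theta y_{j+1}\qquad(0\le j\le p-1). \tag{3}
$$
We claim that $y_jW^{(d+1)}\subseteq W^{(d)}$. Let $1\le j\le p-1$, and take a generator $\theta^l$ with $0\le l\le d+p$. If $l<j$, the expression for $y_j\theta^l$ has $\theta$-degree at most $p-2$. If $l\ge j$, then $\ell=0$ gives
$$y_j\theta^l=-\theta^{l-j}\,(x_0+x_1\theta+\dots+x_{j-1}\theta^{j-1}),$$
which has $\theta$-degree $l-1\le d+p-1$. This proves the claim.

So we may define $y_j:K_d\to K_{d+1}$ by
$$(y_j\varphi)(w)=\varphi(y_jw)\qquad(w\in W^{(d+1)}).$$
The operators $y_1,\dots,y_{p-1}$ commute because $A$ is commutative.

*The socle.* Let $d<c$, and let $\varphi\in K_d$ be killed by all the $y_j$. If $w\in W^{(d)}$, then $w$ and $\theta w$ lie in $W^{(d+1)}$. By (3),
$$x_j\varphi(w)=\varphi(y_jw)-\varphi(y_{j+1}\theta w)=0\qquad\text{for all }j.$$
So $\varphi$ sends the generators of $W^{(d)}$ to socle elements of $M$ of degree $d<c$. Hence $\varphi=0$. ∎

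Now let $0\le i\le c$. Apply Lemma 2(ii) to $N=K$ with $n=p-1$ and $d=c-i$, noting that $\dim K_{-1}=0=D_{-1}$. Comparing dimensions gives
$$
(c-i+1)\,D_{i-1}\le(c-i+p-1)\,D_i. \tag{4}
$$
By (1), this says that $q_{i-1}\le q_i$. Lemma 1 gives (c). ∎

## 5. Proof of (c)⇒(b)

Let $0\le a\le c$ and $b=c-a$. Define
$$
g^{(a)}_d=\begin{cases}r_b\,r_d&\text{if }d\le a,\\ r_a\,r_{c-d}&\text{if }d\ge a.\end{cases}
$$

**Lemma 4.** *A positive multiple of $g^{(a)}$ is the Hilbert function of an artinian $R$-module that is generated in degree $0$, has socle only in degree $c$, and has a pure resolution.*

*Proof.* We may replace $k$ by a finite extension $k'$. Indeed, restricting scalars from $k'\otimes_kR$ to $R$ multiplies Hilbert functions and Betti numbers by $[k':k]$.

Let $u,u'$ range over the monomials of degree $a$, and $v,v'$ over those of degree $b$. Let $F$ and $G$ be free $R$-modules with bases $(e_v)$ and $(f_u)$ in degree $0$. Let $G^*$ be the graded dual module, graded by $G^*_d=\operatorname{Hom}_k(G_{c-d},k)$. Its socle lies in degree $c$. Given scalars $z_{u,v}$, define an $R$-linear map of degree $0$,
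$$\Phi:F\to G^*,\qquad \Phi(e_v)=\sum_u z_{u,v}\,(uvf_u)^*,$$
where the stars denote the basis dual to the monomial basis of $G$.

*Degree $a$.* Here $\Phi$ is a square matrix of size $r_ar_b$, with entries
$$
\Phi(u'e_v)(v'f_u)=\begin{cases}z_{u,v}&\text{if }u'/v=u/v',\\0&\text{otherwise.}\end{cases}
$$
Group the rows $(u',v)$ by the Laurent monomial $u'/v$, and the columns $(u,v')$ by $u/v'$. The matrix becomes block diagonal with square blocks. Within a block, $v$ determines the row and $u$ determines the column. So if the $z_{u,v}$ are regarded as indeterminates, the entries of each block are distinct indeterminates. The determinant is therefore a nonzero polynomial. After a finite extension of $k$ if necessary, we can choose the $z_{u,v}$ so that $\Phi$ is bijective in degree $a$.

*Other degrees.* Let $d\le a$. If $f\in F_d$ and $\Phi(f)=0$, then $\Phi(x_0^{a-d}f)=0$, so $f=0$. Thus $\Phi$ is injective in degree $d$.

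Let $d\ge a$. If $g\in G_{c-d}$ is killed by all of $\Phi(F_d)$, then $x_0^{d-a}g$ is killed by $\Phi(F_a)=G^*_a$, so $g=0$. Thus $\Phi$ is surjective in degree $d$.

So $E=\Phi(F)$ agrees with $F$ in degrees $\le a$ and with $G^*$ in degrees $\ge a$. It has Hilbert function $g^{(a)}$ and is generated in degree $0$. As a submodule of $G^*$, it has socle only in degree $c$.

*Purity.* The generators and the socle put $\operatorname{Tor}_0(E,k)$ in degree $0$ and $\operatorname{Tor}_p(E,k)$ in degree $c+p$. For $0<i<p$, the space $\operatorname{Tor}_i(E,k)_{i+d}$ is the homology of the Koszul strand
$$\Lambda^{i+1}R_1\otimes E_{d-1}\to\Lambda^iR_1\otimes E_d\to\Lambda^{i-1}R_1\otimes E_{d+1}.$$
For $d<a$ this is a strand for the free module $F$, so it is exact. For $d>a$ it is a strand for $G^*$. That strand is dual to one for the free module $G$ in homological degree $p-i>0$, so it is exact too. Hence $\operatorname{Tor}_i(E,k)$ lies in degree $a+i$. ∎

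By (2), the $q$-sequence of $g^{(a)}$ is a step function: it equals $0$ for $d<a$ and $(c+p)r_a$ for $a\le d\le c$. The linear map $(h_0,\dots,h_c)\mapsto(q_0,\dots,q_c)$ is triangular with nonzero diagonal, so it is injective. Therefore
$$
h=\sum_{a=0}^c\frac{q_a-q_{a-1}}{(c+p)\,r_a}\;g^{(a)},
$$
because both sides have the same $q$-sequence.

If (c) holds, the coefficients are non-negative by Lemma 1. After clearing denominators, a positive multiple of $h$ is the Hilbert function of a direct sum of modules from Lemma 4. This sum is generated in degree $0$ and has socle only in degree $c$, so it is level. Its Betti diagram is a sum of pure diagrams. This proves (b) and completes the proof of the Theorem. ∎

## 6. The multiplicity bounds in codimension three

Söderberg also proved the upper bound of the Multiplicity Conjecture for level modules of codimension three [S1, Theorem 7.7]. He proved the lower bound under the weak Lefschetz property [S1, Proposition 7.5]. Inequality (4) gives both bounds with no Lefschetz hypothesis, in the sharper form conjectured for algebras by Zanello [Z]. Zanello's conjecture also follows from [ES] together with [S1, Corollary 7.4].

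Let $M$ be level of codimension $3$ and generated in degree $0$. Let $h$ be its $h$-vector, of degree $c$, and let $e=h(1)$ be its multiplicity. Put $m=c+3$ and write $(1-t)^3h(t)=\sum\sigma_jt^j$. Among the integers $j$ with $0<j<m$, let $n_1,N_1$ be the least and greatest with $\sigma_j<0$, and let $n_2,N_2$ be the least and greatest with $\sigma_j>0$. The proof below shows that these exist.

**Corollary.** $\displaystyle h_0\,\frac{n_1n_2\,m}{6}\le e\le h_0\,\frac{N_1N_2\,m}{6}.$

This implies the usual bounds in terms of minimal and maximal shifts. Indeed, $h_0=\beta_0(M)$, the last shift is $m$, and $\sigma_j=\beta_{2,j}(M)-\beta_{1,j}(M)$ for $0<j<m$.

*Proof.* Put $L_i=(c-i+2)D_i-(c-i+1)D_{i-1}$. By (4), $L_i\ge0$ for $0\le i\le c$. Also $L_{-1}=L_{c+1}=0$. Expanding the definitions gives
$$
w_j:=L_{j-1}-L_{j-2}=(m-j)(D_{j-1}-2D_{j-2}+D_{j-3})=-j(m-j)\sigma_j .
$$
So the integers $w_1,\dots,w_{m-1}$ have non-negative partial sums and total $0$. Match each negative unit with an earlier positive unit, as one matches brackets. This gives
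$$\sum_{0<j<m}w_jt^j=\sum_\nu(t^{a_\nu}-t^{b_\nu}),\qquad 0<a_\nu<b_\nu<m,\quad \sigma_{a_\nu}<0<\sigma_{b_\nu}.$$

Since $\sum\sigma_jt^j=(1-t)^3h(t)$, the sum $\sum_j\sigma_jf(j)$ is $0$ for a polynomial $f$ of degree at most $2$, and is $-6e$ for a monic cubic $f$. Taking $f(j)=m-j$ and $f(j)=j^2(j-m)$, we get
$$
mh_0=\sum_{0<j<m}\frac{w_j}{j}=\sum_\nu\frac{b_\nu-a_\nu}{a_\nu b_\nu},\qquad
6e=-\sum_{0<j<m}jw_j=\sum_\nu(b_\nu-a_\nu).
$$
As $h_0>0$, there is at least one pair $(a_\nu,b_\nu)$. Thus $6e/(mh_0)$ is a weighted average, with positive weights, of the products $a_\nu b_\nu$. Each product lies between $n_1n_2$ and $N_1N_2$. ∎
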